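\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{hyp}{Assumption}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Pb}{\overline{\mathbb P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\XX}{\mathfrak X}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\title{Stability of Infinite Metapopulation and Queueing Networks\\ via Fluid Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

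\begin{document}
\maketitle

\begin{abstract}
We extend the fluid limit criterion for stochastic networks to infinite graphs of bounded degree. If the fluid model empties in a time proportional to its largest initial coordinate, then the population of each site is bounded, path by path, by the fluctuations of the noise discounted exponentially in the distance. No monotonicity, symmetry, Lyapunov function or independence between sites is assumed. This gives tail bounds that do not depend on the size of the network. On $\Z^d$, boundedness in probability on average holds under the moment condition $\E[S\log^dS]<\infty$ on the input, which cannot be weakened. We apply the criterion to piecewise deterministic metapopulations with bounded transfer rates, and to FIFO networks of Kelly type, including message switching networks, at every load below one.
\end{abstract}

{\bf Keywords:} infinite networks, fluid limits, metapopulation models, piecewise deterministic Markov processes, multiclass queues, stability conditions

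\section{Introduction}

In a metapopulation, as in a queueing network, mass enters at some nodes of a graph, moves along the edges and leaves at other nodes. Montagnon \cite{Mon}, motivated by cattle trade, described such systems by piecewise deterministic Markov processes on finite graphs and looked for stability criteria comparable to those of queueing theory. The main general criterion of that theory is the fluid limit theorem of Rybko and Stolyar \cite{RS} and Dai \cite{Dai}: a finite network is stable if its deterministic large-scale approximation empties. Dai and Meyn \cite{DM} added moment bounds, and Gamarnik \cite{Gam} proved a version for adversarial input.

These results control the \emph{total} population, with constants that depend on the network. They do not say whether the load of one node stays bounded as the network grows. On an infinite graph they do not apply, since the total population is infinite and the system never comes close to emptying. Our aim is to remove the finiteness assumption from the fluid limit criterion.

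The study of infinite networks goes back to Dobrushin and his school \cite{KPS}, and has relied on special features of each model. Jackson networks have a product form \cite{KKR}. Switching networks were treated by perturbation, for small transit flows \cite{KS83,KS85}, and generalized Jackson networks through their mean-field limits \cite{RSh}. Interference networks \cite{SBF,BS} and utility-maximising networks \cite{SS} were studied on tori, using drift inequalities together with symmetry or monotonicity. Backpressure networks were recently treated with a weighted quadratic Lyapunov function \cite{Kal}. We know of no earlier general theorem that passes from fluid stability to stochastic stability in infinite volume.

Two examples motivate our framework. The first is the unitary power model of \cite{Mon}, with a bound $K$ on transport capacity.
\begin{center}\textbf{Capped unitary setting}\end{center}
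Patch $i$ has a growth rate $c_i\in\R$, and sends the amount $1\wedge x_i$ along each arc $i\to j$ of a directed graph. Its flow and transfer rates are
\begin{equation}\label{capped}
\phi_i(x)=c_i^+-c_i^-\one_{x_i>0},\qquad \theta_{ij}(x)=(1\vee x_i)^\alpha\wedge K,\qquad \alpha\in(0,1].
\end{equation}
The second is a classical model of a communication network.
\begin{center}\textbf{Message switching setting}\end{center}
Messages enter at rate $\lambda_\gamma$ on routes $\gamma$ of bounded length in $\Z^d$. Each message keeps the same random length, of mean one, along its route. Station $j$ transmits at speed $\mu_j$ in order of arrival (FIFO), and no station is overloaded:
\begin{equation}\label{load}
\sum_{\gamma\ni j}\lambda_\gamma\le(1-\varepsilon)\mu_j .
\end{equation}

Neither model is monotone or has a product form in general. We obtain tail bounds for both that are uniform over the sites and over the size of the network. For the first, we need a traffic condition that extends the criterion $\sum_ic_i<0$ of \cite{Mon}. For the second, any $\varepsilon>0$ in \eqref{load} is enough, and transit flows need not be small. This is a case of Theorem \ref{fifo}, which extends Bramson's stability theorem for FIFO networks of Kelly type \cite{Br96} to infinite graphs of subexponential growth.

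Both results come from one deterministic inequality (Theorem \ref{path}). Whenever the fluid model is stable in the supremum norm,
\[
X_i(t)\le C\sup_j\,e^{-\eta\dist(i,j)}\max\{1,\ \sigma_j(t),\ X_j(0)-\delta t\},
\]
where $\sigma_j(t)$ measures the fluctuations of the noise at site $j$ around time $t$. The hypothesis contains no spatial decay: the factor $e^{-\eta\dist(i,j)}$ comes from compactness and scale invariance. Theorem \ref{main} turns this inequality into an infinite-volume form of the boundedness and moment results of Dai and of Dai and Meyn.

Section \ref{sec:model} defines the general model and its fluid limits. Section \ref{sec:two} states the results for metapopulations and FIFO networks, and Section \ref{sec:crit} gives the general criteria from which they follow. The proofs are in Section \ref{sec:proofs} and in two appendices.

Throughout, $M\ge2$ is a fixed integer and $\varepsilon\in(0,1)$. A graph $G$ is connected, has a finite or countable vertex set $V$, and has degrees at most $M$. Its closed balls are $B(i,n)$, and $\|\cdot\|$ is the supremum norm. For a function $f$ and a process $Y$ on $\R_+$, we write
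\[
\osc(f;J)=\sup_{s,t\in J\cap\R_+}\|f(t)-f(s)\|,\qquad
\Pb_H(Y>r)=\frac1H\int_0^H\P(Y(t)>r)\,\dd t .
\]
Constants $C$ may change from line to line. They never depend on the site or on the particular network in the class considered.

\section{A general model of networks with local interactions}\label{sec:model}

Fix $L\ge1$ and an integer $n_0$. A \emph{trajectory} consists of a graph $G$ and, for each $i\in V$, of c\`adl\`ag functions $X_i:\R_+\to\R_+$ (the population) and $N_i:\R_+\to\R^{n_0}$ (the noise), such that
\begin{equation}\label{mod}
|X_i(t)-X_i(s)|\le L(t-s)+L\max_{j\in B(i,1)}\osc(N_j;[s,t]),\qquad 0\le s\le t.
\end{equation}
Let $\XX$ be any set of trajectories. A \emph{network of $\XX$} is a random trajectory on a fixed graph that belongs to $\XX$ almost surely. In practice, $\XX$ collects the sample paths of one infinite network, or of a sequence of growing finite ones, from all initial states.

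Condition \eqref{mod} says that flows are local and have bounded mean rates. It holds for the general metapopulation model of \cite{Mon} when rates and amplitudes are bounded, with $N_i$ the compensated transfers out of $i$. It also holds for multiclass queueing networks with bounded rates, local routing and a bounded number of classes per station, under any head-of-the-line discipline. There $N_i$ lists the centred arrival, service and routing processes of station $i$.

\begin{defin}[Fluid limits]\label{fluid}
Take trajectories $(G^n,X^n,N^n)\in\XX$, vertices $o^n$, times $s_n\ge0$ and scales $r_n\to\infty$. Suppose that $(G^n,o^n)$ converges locally to $(G,o)$. This means that, for some $k_n\to\infty$, the rooted balls of radius $k_n$ are isomorphic; we identify their vertices. If for all $i\in V$ and $t\ge0$
\[
\frac{X^n_i(s_n+r_n\,\cdot)}{r_n}\to q_i\ \text{ locally uniformly},\qquad
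\frac{\osc(N^n_i;[s_n,s_n+r_nt])}{r_n}\to0,
\]
then $q=(q_i)_{i\in V}$ is a \emph{fluid limit} of $\XX$. We say that $\XX$ is \emph{fluid stable} if there is $T\ge1$ such that every fluid limit with $\|q(0)\|<\infty$ satisfies $q(t)=0$ for $t\ge T\|q(0)\|$.
\end{defin}

Each $q_i$ is $L$-Lipschitz. The set of fluid limits is invariant under time shifts and under the scalings $q\mapsto q(a\,\cdot)/a$. As for finite networks, fluid stability is checked by deriving deterministic equations for $q$ and showing that all their solutions empty.

\section{Stability of metapopulation and FIFO models}\label{sec:two}

\subsection{Additional assumptions}

Let $S\ge1$ be an integrable random variable. A \emph{clock} is any random nondecreasing $1$-Lipschitz function $\Upsilon$ with $\Upsilon(0)=0$.

\begin{hyp}[On the noise]\label{noise}
Each coordinate of each $N_i$ has one of two forms.
\begin{enumerate}[label=(\alph*)]
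\item It is a compensated sum of jumps, of absolute size at most $M$, which occur with intensity at most $M$.
\item It is $\xi(\Upsilon(t))-\mu\Upsilon(t)$, where $\Upsilon$ is a clock and
\[
\xi(u)=\sum_{n:\ \tau_1+\dots+\tau_n\le u}y_n,\qquad \mu=\E y_1/\E\tau_1 .
\]
Here $\tau_n>0$ and $y_n\ge0$ form two independent i.i.d.\ sequences, both laws are stochastically dominated by $S$, and $\E\tau_1\ge1/M$.
\end{enumerate}
\end{hyp}

Nothing is assumed about the joint law of different coordinates, sites and clocks. This is what will allow a message to keep its length from one station to the next.

\begin{hyp}[On the volume]\label{vol}
For a fixed nondecreasing function $v$, all balls satisfy $|B(i,n)|\le v(n)$.
\end{hyp}

One can always take $v(n)=(M+1)^n$. We call $v$ \emph{subexponential} if $\log v(n)=o(n)$. A state $x\in\R_+^V$ is \emph{tempered} if $\sup_je^{-\zeta\dist(o,j)}x_j<\infty$ for some vertex $o$ and every $\zeta>0$.

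\begin{defin}[Uniform stability]\label{us}
Consider a class of networks satisfying Assumptions \ref{noise} and \ref{vol} with the same $M,n_0,S,v$. It is \emph{uniformly stable} if there is a nonincreasing function $\Theta$ with the following properties. For every network of the class with $X(0)$ almost surely tempered,
\begin{equation}\label{tail}
\limsup_{H\to\infty}\Pb_H(X_i>r)\le\Theta(r)\qquad\text{for all }i\in V,\ r>0.
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item if $v(n)=O(n^d)$ and $\E[S\log^dS]<\infty$ for some $d\ge1$, then $\Theta(r)\to0$ as $r\to\infty$;
\item if $v$ is subexponential and $\E S^{p+1}<\infty$ for some $p>0$, then $\int_0^\infty r^{p-1}\Theta(r)\,\dd r<\infty$;
\item if $S$ has an exponential moment, then $\Theta(r)\le Ce^{-r/C}$.
\end{enumerate}
\end{defin}

In each of the three cases, $X$ is bounded in probability on average for the product topology.

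\subsection{Metapopulation models}

\begin{defin}[Metapopulation setting]\label{defmeta}
Patch $i$ follows the flow $\phi_i$ of \eqref{capped}, with $|c_i|\le M$. At rate $\theta_{ij}(x)\le M$, it sends to its neighbour $j$ an amount with law $\nu_{ij}(x,\cdot)$ on $[0,x_i\wedge M]$. These data are measurable functions of $(x_k)_{k\in B(i,1)}$, and
\[
\theta_{ij}(x)\int y\,\nu_{ij}(x,\dd y)=\kappa_{ij}\,g_i(x),\qquad
0\le\kappa_{ij}\le M,\qquad g_*(x_i)\le g_i(x)\le\one_{x_i>0},
\]
where $g_*\ge0$ is a fixed function with $g_*(y)\to1$ as $y\to\infty$.
\end{defin}

The usual graphical construction defines this process, since $X_i(t)$ depends on finitely many Poisson events almost surely. Put $\mu_i=c_i^-+\sum_j\kappa_{ij}$.

\begin{theorem}[Stability of metapopulations]\label{meta}
Suppose that some $\rho\in[0,1]^V$ satisfies
\begin{equation}\label{traffic}
c_i^++\sum_j\kappa_{ji}\rho_j\le\mu_i\rho_i-\varepsilon\qquad\text{for all }i\in V.
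\end{equation}
There is $C$, depending only on $M,\varepsilon,g_*$, such that for every bounded initial state $x$,
\[
\P_x(X_i(t)>r)\le Ce^{-r/C}\qquad\text{for all }i\in V,\ r>0,\ t\ge C\|x\|.
\]
If the $\theta_{ij}$ and $\nu_{ij}$ are continuous in $x$, there is an invariant probability whose marginals satisfy the same bound.
\end{theorem}

\begin{example}
Consider \eqref{capped} on a directed graph in which each vertex has equal in-degree and out-degree. Then $\kappa_{ij}=K$ on arcs. Suppose that some bounded function $u$ satisfies
\begin{equation}\label{corr}
c_i+\sum_{j\to i}(u_j-u_i)\le-2\varepsilon\qquad\text{for all }i.
\end{equation}
For $\rho_i=1-(\|u\|-u_i)/K$ we get
$c_i^++\sum_j\kappa_{ji}\rho_j-\mu_i\rho_i\le-2\varepsilon+2\|c\|\,\|u\|/K$.
So \eqref{traffic} holds for all large $K$. On a finite graph, \eqref{corr} is solvable for some $\varepsilon>0$ exactly when $\sum_ic_i<0$. On $\Z^d$, it is solvable for every periodic $c$ with negative mean. Conversely, if an invariant probability $\pi$ with finite means exists, mass balance shows that $u_i=K\pi(g_i)$ satisfies \eqref{corr} with $\varepsilon=0$.
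\end{example}

\subsection{FIFO models}

\begin{defin}[FIFO setting of Kelly type]\label{deffifo}
Each vertex $j$ is a non-idling FIFO server, with ties broken in any way, and $X_j$ is the number of jobs there. The server hosts between $1$ and $M$ classes; we write $k\in j$.

Class $k\in j$ has renewal external arrivals of rate $\alpha_k$, or none. Its service times are i.i.d.\ with mean $1/\mu_j$. Its routing decisions are i.i.d.\ and independent of its service times. A served job joins class $l$, at the same or an adjacent station, with probability $P_{kl}$, and otherwise leaves. We assume the following.
\begin{enumerate}
\item Interarrival and service times are positive and stochastically dominated by $S$.
\item $\sum_l(P^n)_{kl}\le M(1-\varepsilon)^n$ for all $k$ and $n$.
\item The traffic equations $\lambda_l=\alpha_l+\sum_k\lambda_kP_{kl}$ have a solution such that
\[
\lambda_k\ge1/M,\qquad \Lambda_j:=\sum_{k\in j}\lambda_k\le(1-\varepsilon)\mu_j,\qquad \mu_j\le M .
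\]
\end{enumerate}
\end{defin}

Our bounds concern any process that obeys these rules. If the graph is finite, or service times are bounded below, the process is constructed step by step. The mean service time must depend only on the station, since otherwise even finite FIFO networks can be unstable \cite{Br94}.

\begin{example}\label{ms}
The message switching setting, started empty, is of this kind, with independent routes that each carry a renewal stream and i.i.d.\ lengths. A class is a route together with a position on it. Messages on one route do not overtake each other. So the $n$-th service time of a class at station $j$ is the length of the $n$-th message of its route, divided by $\mu_j$.
\end{example}

\begin{theorem}[Stability of FIFO networks]\label{fifo}
For fixed $M,\varepsilon,S$ and a fixed subexponential $v$, the class of FIFO networks of Kelly type is uniformly stable.

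Suppose in addition that all interarrival and service times are integers, that ties are broken by a fixed order on classes, and that the primitive sequences are mutually independent or as in Example \ref{ms}. Then, in each of the cases (i)--(iii), the Markov chain describing the network has an invariant probability $\pi$ with $\pi(X_i>r)\le\Theta(r)$ for all $i$.
\end{theorem}

For instance, with constant service times and Poisson arrivals, queues have exponential tails on average at every load below one. The constants are the same on $\Z^d$ and on all finite grids and tori of dimension $d$.

The proof localizes the entropy of Bramson \cite{Br96}. Spatial weights create an error term, the entropy carried between stations. We absorb it into the dissipation by a class-by-class estimate in Hellinger distance.

\section{Stability criteria for the general model}\label{sec:crit}

\subsection{Criterion for a pathwise bound}

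For $\delta>0$, define the \emph{burstiness} of the noise at $j$ by
\[
\sigma_j(t)=\sup_{h\ge0}\big[\osc(N_j;[t-h,t+h])-\delta h\big].
\]
This is a two-sided, local version of the notion of Cruz \cite{Cruz}.

\begin{theorem}\label{path}
If $\XX$ is fluid stable, there are $C,\eta>0$ and $\delta\in(0,1]$ such that every trajectory of $\XX$ satisfies
\begin{equation}\label{iss}
X_i(t)\le C\sup_{j\in V}\,e^{-\eta\dist(i,j)}\max\{1,\ \sigma_j(t),\ X_j(0)-\delta t\}\qquad\text{for all }i\in V,\ t\ge0.
\end{equation}
\end{theorem}

The inequality remains true when $\delta$ is decreased. In the language of control theory, it is a localized input-to-state stability estimate. For infinite systems, such estimates are usually derived from small-gain conditions on local Lyapunov functions \cite{Kaw}.

The proof goes backwards in time. A population of size $r$ must be explained either by a burst of order $r$ nearby, or by a population of size $2r$ nearby at an earlier time. In the second case we repeat the argument. The size then grows geometrically, while the distance grows only linearly. This combines the tracing of errors to their causes, as in Toom \cite{Toom}, with a doubling argument of the kind used for blow-up estimates in \cite{PQS}.

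\subsection{Criterion for boundedness}

\begin{theorem}[Fluid limit criterion]\label{main}
If $\XX$ is fluid stable, then the class of networks of $\XX$ satisfying Assumptions \ref{noise} and \ref{vol} is uniformly stable.
\end{theorem}

The loss of one moment in (ii) already occurs for a single queue \cite{KW}. The logarithm in (i) is absent from the finite theory, where a first moment is enough, but here it cannot be avoided. Let $\psi(y)=1\wedge y^+$, and consider on $\Z^d$ the piecewise deterministic process
\begin{equation}\label{cex}
\dd X_i=\Big[1-3\psi\Big(2X_i-\max_{j\sim i}X_j\Big)\Big]\dd t+\dd\xi_i,\qquad X(0)=0.
\end{equation}
The $\xi_i$ are independent compound Poisson processes of rate $1/\E S$, with jumps distributed as $S$.

\begin{prop}[Sharpness]\label{sharp}
The model \eqref{cex} is fluid stable. It is bounded in probability on average if $\E[S\log^dS]<\infty$. Otherwise $X_0(t)\to\infty$ in probability.
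\end{prop}

It matters that $T$ in Definition \ref{fluid} does not depend on the size of the network. The system $X_i'=1-3\psi(X_i-2X_{i-1})$, started empty, stays bounded on each segment $\{1,\dots,n\}$ with $X_0\equiv0$. On $\Z$ its solution is $X_i(t)=t$.

\subsection{Criterion for stationarity}

\begin{cor}\label{stat}
In the setting of Theorem \ref{main}, let $X$ be a Feller process on $\R_+^V$ with $X(0)$ tempered. In each of the cases (i)--(iii), it has an invariant probability $\pi$ with $\pi(x_i>r)\le\Theta(r)$ for all $i$ and $r$.
\end{cor}

By \eqref{tail}, the same bound holds for every stationary network of the class with tempered states. In particular it holds for the stationary laws of all the finite networks. In case (iii), the largest population in a stationary network with $n$ sites therefore has mean $O(\log n)$.

\section*{Conclusion}

For networks with local interactions and bounded rates, a deterministic property of the fluid equations is enough for stability in infinite volume. It also gives bounds per site for finite networks of any size.

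The criterion has limits. It is sufficient but not necessary: an infinite series of $M/M/1$ queues has an equilibrium, although its fluid draining times are unbounded. We do not prove uniqueness of the stationary regime, and infinite networks can diverge from initial states that grow too fast \cite{SBF}. The multiplicative and uncapped unitary models of \cite{Mon} have unbounded mean flows and are not covered. Finally, we do not know whether Theorem \ref{fifo} holds on graphs of exponential growth.

\section{Proofs}\label{sec:proofs}

\subsection{Pathwise criterion \ref{path}}

\paragraph{Step 1: an estimate in a finite ball.}
We claim that there is an integer $R\ge1$ with the following property. Take a trajectory of $\XX$, a site $i$, a time $s\ge0$ and a level $r\ge R$. If
\begin{equation}\label{cond}
m:=\max_{j\in B(i,R)}X_j(s)\le r\qquad\text{and}\qquad
\max_{j\in B(i,R)}\osc(N_j;[s,s+Rr])\le\frac rR,
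\end{equation}
then
\begin{equation}\label{onestep}
X_i(s+u)\le L(Tm-u)^++\frac r4\qquad\text{for all }u\in[0,Tr].
\end{equation}

Suppose not. For each $R=n$ there is then a counterexample, with data $o^n,s_n,r_n,m_n,u_n$. There are finitely many rooted balls of each radius, so $(G^n,o^n)$ converges locally to some $(G,o)$ along a subsequence. Fix $j\in V$. For large $n$, the function $x^n(t)=X^n_j(s_n+r_nt)/r_n$ satisfies $x^n(0)\le1$. By \eqref{mod}, it also satisfies
\[
|x^n(t)-x^n(t')|\le L|t-t'|+L/n\qquad\text{on }[0,n].
\]
The Arzel\`a--Ascoli argument and a diagonal extraction give a fluid limit $q$. We may also assume that $m_n/r_n\to\bar m$ and $u_n/r_n\to\bar u$.

Since the radii tend to infinity, $\|q(0)\|\le\bar m$. Thus the $L$-Lipschitz function $q_o$ vanishes on $[T\bar m,\infty)$, and $q_o(\bar u)\le L(T\bar m-\bar u)^+$. But the failure of \eqref{onestep} gives $q_o(\bar u)\ge L(T\bar m-\bar u)^++1/4$. This proves the claim.

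\paragraph{Step 2: doubling.}
Set
\[
\eta=\frac{\log2}R,\qquad \delta=\min\Big\{\frac1{2R(2T+R)},\frac1{16LT^2}\Big\},\qquad C=\max\{2R,8LT\}.
\]
Let $a=X_i(t)$. If $a\le R$, then \eqref{iss} is clear, so assume $a>R$. Put $r_k=2^ka$ and $t_k=t-T(r_1+\dots+r_k)$. Then $t-t_k\le2Tr_k$.

Let $k$ be the largest index such that $t_k\ge0$ and $X_{i'}(t_k)\ge r_k$ for some $i'\in B(i,kR)$. It exists, because $k=0$ qualifies and $t_k\to-\infty$. Put
\[
r=r_{k+1},\qquad s=t_{k+1}^+,\qquad u=t_k-s\in[0,Tr].
\]
Every $j\in B(i',R)$ satisfies $e^{-\eta\dist(i,j)}r\ge a$. It is therefore enough to find such a $j$ with
\[
\max\{\sigma_j(t),\ X_j(0)-\delta t\}\ge r/C.
\]

Suppose first that the second condition in \eqref{cond} fails for $(i',s,r)$, at some site $j$. The interval $[s,s+Rr]$ lies in $[t-h,t+h]$ for $h=(2T+R)r$. Hence $\sigma_j(t)\ge r/R-\delta h\ge r/(2R)$, as required.

Suppose now that this condition holds, and let $m=\max_{j\in B(i',R)}X_j(s)$. If $t_{k+1}\ge0$, then $m<r$ by maximality of $k$, and $u=Tr$. Then \eqref{onestep} gives $r/2\le X_{i'}(t_k)\le r/4$, which is absurd. So $t_{k+1}<0$, whence $s=0$ and $t\le2Tr$. Either $m>r$, or \eqref{onestep} gives $r/2\le LTm+r/4$. In both cases $m\ge r/(4LT)$, and so $m-\delta t\ge r/(8LT)$. \hfill$\square$

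\subsection{Boundedness criterion \ref{main} and stationarity criterion \ref{stat}}

Call a nonincreasing function $f:(0,\infty)\to\R_+$ \emph{admissible} if it has these three properties:
\begin{itemize}
\item $f(r)\le C\,\E[S\,(1\wedge\frac Sr)]$ for all $r$;
\item $\int_0^\infty r^{p-1}f(r)\,\dd r<\infty$ whenever $p>0$ and $\E S^{p+1}<\infty$;
\item $f$ decays exponentially if $S$ has an exponential moment.
\end{itemize}
The next proposition is proved in Appendix A.

\begin{prop}\label{burst}
Let $\delta\in(0,1]$. Under Assumption \ref{noise}, there are $H_0$ and an admissible $f$, depending only on $\delta,M,n_0$ and the law of $S$, such that
\[
\Pb_H(\sigma_j>r)\le f(r)\qquad\text{for all }j\in V,\ r>0,\ H\ge H_0 .
\]
If all coordinates are of type (a), then $\P(\sigma_j(t)>r)\le Ce^{-r/C}$ for every $t$.
\end{prop}

\paragraph{Proof of Theorem \ref{main}.}
We may assume that $v(n)\le(M+1)^n$. Write $C_0$ for the constant in \eqref{iss}. Let $r\ge C_0$ and $r_n=re^{\eta n}/C_0$. Since $X(0)$ is tempered,
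\[
\sup_je^{-\eta\dist(i,j)}(X_j(0)-\delta t)^+\to0\qquad\text{almost surely as }t\to\infty.
\]
Once this quantity is at most $1$, the event $X_i(t)>r$ forces $\sigma_j(t)>r_{\dist(i,j)}$ for some $j$. The left side of \eqref{tail} is thus at most
\begin{equation}\label{sum}
\sum_jf(r_{\dist(i,j)})\le\sum_{n\ge0}v(n)\big[f(r_n)-f(r_{n+1})\big]=\sum_{n\ge0}\big[v(n)-v(n-1)\big]f(r_n),
\end{equation}
where $v(-1)=0$. Let $\Theta(r)$ be the minimum of $1$ and this sum, and let $\Theta=1$ on $(0,C_0)$.

In case (i), the middle expression in \eqref{sum} allows us to replace $v(n)$ by $C(n+1)^d$. This gives
\[
\Theta(r)\le C\,\E\Big[S\sum_{n\ge0}(n+1)^{d-1}\Big(1\wedge\frac S{r_n}\Big)\Big].
\]
The inner sum is at most $C(1+\log^dS)$, and tends to $0$ as $r\to\infty$. Dominated convergence gives (i).

In case (ii), we have $\int_0^\infty r^{p-1}f(r_n)\,\dd r=Ce^{-p\eta n}$, and $\sum_nv(n)e^{-p\eta n}<\infty$. In case (iii), the sum is at most $C\sum_n(M+1)^n\exp(-re^{\eta n}/C)$, which decays exponentially in $r$. \hfill$\square$

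\paragraph{Proof of Corollary \ref{stat}.}
By \eqref{tail}, the laws $\frac1H\int_0^H\P(X(t)\in\cdot)\,\dd t$, for $H=1,2,\dots$, have tight marginals. They are therefore tight on $\R_+^V$. By the Krylov--Bogolyubov theorem, any limit point is invariant. It satisfies the bound because $\{x_i>r\}$ is open. \hfill$\square$

\subsection{Stability criterion \ref{meta} for the metapopulation setting}

\begin{lemma}\label{maxp}
Let $z_i\ge0$ be uniformly Lipschitz functions on $\R_+$, and let $z=\sup_iz_i$, with $z(0)<\infty$. Let $\beta\in(0,1)$ and $a>0$. Suppose that $z_i'\le-a$ almost everywhere on $\{z_i>\beta z\}$, for each $i$. Then $z(t)\le\ell(t):=(z(0)-at)^+$.
\end{lemma}

\begin{proof}
Fix $H$, and let $e=\sup_{[0,H]}(z-\ell)^+$, which is finite. Take $t\le H$ and any $i$. If $z_i>\beta z$ throughout $[0,t]$, then $z_i(t)\le\ell(t)$. Otherwise, let $s$ be the last time in $[0,t]$ at which $z_i\le\beta z$. Then
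\[
z_i(t)\le\beta z(s)-a(t-s)\le\beta e+\ell(t).
\]
Hence $e\le\beta e$, so $e=0$.
\end{proof}

\paragraph{Step 1: fluid inequalities.}
Let $\XX$ consist of the sample paths of all the models in the theorem with given $M,\varepsilon,g_*$. Let $N_i$ list the compensated transfers from $i$ to each neighbour. These are of type (a), and \eqref{mod} holds with $L=3M^2$.

Take a fluid limit with $\|q(0)\|<\infty$. Along a subsequence, the parameters $c,\kappa,\rho$ converge coordinatewise, and their limits satisfy \eqref{traffic}. We may also assume that $t\mapsto g^n_i(X^n(s_n+r_nt))$ converges weakly-$*$ to a function $\bar g_i$ with values in $[0,1]$. Since $g_*\to1$, we have $\bar g_i=1$ almost everywhere on $\{q_i>0\}$. Since $\phi_i\le c_i^+-c_i^-g_i$,
\[
q_i'\le c_i^+-\mu_i\bar g_i+\sum_j\kappa_{ji}\bar g_j .
\]
Define $Q_{ij}=\kappa_{ji}/\mu_j$ and $y_i=\mu_i(\bar g_i-\rho_i)$. By \eqref{traffic},
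\begin{equation}\label{fm}
q'\le-\varepsilon\one-(I-Q)y,\qquad y_i\ge0\ \text{ almost everywhere on }\{q_i>0\}.
\end{equation}

\paragraph{Step 2: draining.}
Let $\lambda_i=\mu_i\rho_i$, which lies in $[\varepsilon,2M^2]$. Put $a=\varepsilon/(2M^2)$ and $\beta=1-a$. By \eqref{traffic}, $Q\lambda\le\beta\lambda$. So $\sum_{n\ge0}Q^n$ is a bounded positive operator on $\ell^\infty(V)$, inverse to $I-Q$.

Let $Y=\sum_nQ^nq$, $z_i=Y_i/\lambda_i$ and $z=\sup_iz_i$. Applying the operator to \eqref{fm}, in integrated form, gives $Y'\le-\varepsilon\one-y$. Hence $z_i'\le-a$ almost everywhere on $\{q_i>0\}$. When $q_i=0$, the identity $Y=q+QY$ gives $z_i\le\beta z$. Lemma \ref{maxp} therefore applies. Since $q\le Y$ and $z(0)\le\|q(0)\|/(\varepsilon a)$, the family is fluid stable with $T=1/(\varepsilon a^2)$.

\paragraph{Step 3: conclusion.}
For $t\ge\|x\|/\delta$, the initial state disappears from \eqref{iss}. The last assertion of Proposition \ref{burst} and the union bound \eqref{sum} then give the tail estimate at time $t$.

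Suppose that the data are continuous. In the graphical construction, a jump is accepted by comparing a uniform mark with $\theta_{ij}$, and its size is a random quantile of $\nu_{ij}$. Each such operation is almost surely continuous at the state where it is applied, and $X_i(t)$ involves finitely many of them. The flow is continuous too. So $X$ is Feller, and Corollary \ref{stat} applies with $S=1$. \hfill$\square$

\subsection{Stability criterion \ref{fifo} for the FIFO setting}

\paragraph{Step 1: fluid equations.}
For $k\in j$, let $A_k(t)$ count the jobs that have joined class $k$ by time $t$, initial jobs included. Let $D_k(t)$ count the completed services of class $k$, and $D_{kl}(t)$ those routed to $l$. Let $\Upsilon_k(t)$ be the time spent serving class $k$. The noise $N_j$ lists, for $k\in j$, the centred external arrival processes and the processes
\[
D_k-\mu_j\Upsilon_k,\qquad D_{kl}-\mu_jP_{kl}\Upsilon_k .
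\]
All are of type (b), and \eqref{mod} holds with $L$ and $n_0$ depending only on $M$.

Take a fluid limit of this family with $\|q(0)\|<\infty$. Along a subsequence, the classes at each station stabilize and the parameters converge. Conditions 2 and 3 of Definition \ref{deffifo} and the volume bound pass to the limit. Since clocks are Lipschitz, we may also assume that the limits
\[
\bar A_k(t)=\lim\frac{A_k^n(s_n+r_nt)-D_k^n(s_n)}{r_n},\qquad
\bar D_k(t)=\lim\frac{D_k^n(s_n+r_nt)-D_k^n(s_n)}{r_n}
\]
exist. They are nondecreasing and Lipschitz. As the rescaled noise vanishes,
\[
\bar A_l'=\alpha_l+\sum_kP_{kl}\bar D_k',\qquad
q_j=\sum_{k\in j}(\bar A_k-\bar D_k),\qquad
\sum_{k\in j}\bar D_k'\le\mu_j,
\]
with equality in the last relation almost everywhere on $\{q_j>0\}$.

The jobs that have left $j$ by one time, and those that have joined it by another, form two initial segments of the same list. Hence, for $k\in j$,
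\[
|\bar D_k(t')-\bar A_k(t)|\le\Big|\sum_{l\in j}\big(\bar D_l(t')-\bar A_l(t)\big)\Big| .
\]
Let $\chi_j(t)=t+q_j(t)/\mu_j$. Since $q_j'\ge-\mu_j$, the function $\chi_j$ is nondecreasing, and $q_j>0$ on $[t,\chi_j(t))$. The right side above thus vanishes for $t'=\chi_j(t)$, so that
\begin{equation}\label{ff}
\bar D_k(\chi_j(t))=\bar A_k(t),\qquad k\in j.
\end{equation}

\paragraph{Step 2: entropy balance at one station.}
Choose bounded, nonnegative Borel versions of
\[
a_k=\bar A_k'/\lambda_k,\qquad b_k=\bar D_k'/\lambda_k\le M^2,\qquad \omega_j=\chi_j' .
\]
By \eqref{ff} and the change of variables formula for monotone Lipschitz maps, $a_k=\omega_j\cdot(b_k\circ\chi_j)$ almost everywhere.

Let $h(x)=x\log x-x+1$ and $h_0(x)=(\sqrt x-1)^2$. Both are convex and vanish at $1$. Also $0\le h_0\le h$ on $\R_+$, and $h\le Ch_0$ on $[0,M^2]$. By the traffic equations, $a_l$ is a convex combination of $1$ and the $b_k$, with weights $\alpha_l/\lambda_l$ and $\lambda_kP_{kl}/\lambda_l$. Therefore
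\begin{equation}\label{jensen}
\lambda_lh(a_l)\le\sum_kP_{kl}\lambda_kh(b_k),\qquad\text{and likewise for }h_0 .
\end{equation}

We claim that, almost everywhere,
\begin{equation}\label{ident}
\sum_{k\in j}\lambda_k\,\omega_j\,h(b_k\circ\chi_j)
=\sum_{k\in j}\lambda_kh(a_k)-\mu_jh(\omega_j)-(\mu_j-\Lambda_j)(\omega_j-1).
\end{equation}
On $\{q_j=0\}$ we have $\omega_j=1$ almost everywhere, and the claim is clear. On $\{q_j>0\}$ we have $\sum_{k\in j}\lambda_ka_k=\mu_j+q_j'=\mu_j\omega_j$. The claim then follows by summing the identity
\[
\omega h(b)=h(a)-a\log\omega+\omega-1,
\]
which holds for $a=\omega b$, with the convention $0\log0=0$.

Fix $t$, and set
\[
E_k=\lambda_k\int_0^th(b_k),\qquad F_k=\lambda_k\int_0^th_0(b_k),\qquad \Gamma_j=\int_0^th(\omega_j).
\]
Integrate \eqref{ident} over $[0,t]$. The left side becomes $\sum_k\lambda_k\int_{\chi_j(0)}^{\chi_j(t)}h(b_k)$. This is at least $\sum_kE_k-Cq_j(0)$, because $\chi_j(t)\ge t$. Using \eqref{jensen} and $\omega_j-1=q_j'/\mu_j$, we obtain
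\begin{equation}\label{e1}
\sum_{l\in j}E_l+\mu_j\Gamma_j+\varepsilon q_j(t)\le\sum_{l\in j}\sum_kE_kP_{kl}+Cq_j(0).
\end{equation}

We also need an inequality for each class separately. For $l\in j$,
\[
\omega_j\,h_0(b_l\circ\chi_j)=(\sqrt{a_l}-\sqrt{\omega_j})^2\le(1+\tfrac\varepsilon2)h_0(a_l)+(1+\tfrac2\varepsilon)h_0(\omega_j).
\]
Integrating in the same way gives
\begin{equation}\label{e2}
F_l\le(1+\tfrac\varepsilon2)\sum_kF_kP_{kl}+C\big(\Gamma_j+q_j(0)\big).
\end{equation}

\paragraph{Step 3: localization.}
Fix a station $o$ and $\zeta>0$ with $e^\zeta\le1+\varepsilon/2$. Give station $j$ and its classes the weight $e^{-\zeta\dist(o,j)}$, and write $\langle\cdot\rangle$ for weighted sums. These sums are finite for bounded vectors, because $v$ is subexponential. For a nonnegative row vector $x$ indexed by classes,
\[
\langle xP\rangle\le e^\zeta\langle x\rangle,\qquad
\langle xP^n\rangle\le Me^{\zeta n}(1-\varepsilon)^n\langle x\rangle .
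\]
Since $(1+\varepsilon/2)^2(1-\varepsilon)<1$, we may iterate \eqref{e2} and sum the series. This yields
\[
\langle E\rangle\le C\langle F\rangle\le C_1\big(\langle\Gamma\rangle+\langle q(0)\rangle\big),
\]
with $C_1$ independent of $\zeta$. On the other hand, \eqref{e1} and $\mu_j\ge1/M$ give
\[
\tfrac1M\langle\Gamma\rangle+\varepsilon\langle q(t)\rangle\le(e^\zeta-1)\langle E\rangle+C\langle q(0)\rangle .
\]
Choose $\zeta$ so small that $(e^\zeta-1)C_1\le1/(2M)$. The last two inequalities then imply $\langle E\rangle+\langle q(t)\rangle\le C\langle q(0)\rangle$.

On $\{q_j>0\}$ we have $\sum_{k\in j}\lambda_kb_k=\mu_j$. So, by Jensen's inequality,
\[
\sum_{k\in j}\lambda_kh(b_k)\ge\Lambda_j\,h(\mu_j/\Lambda_j)\ge\tfrac1M\,h\big(\tfrac1{1-\varepsilon}\big)>0 .
\]
We conclude that, for some $C_2$ depending only on $M$ and $\varepsilon$,
\begin{equation}\label{e3}
\langle q(t)\rangle+\int_0^t\langle\one_{q(s)>0}\rangle\,\dd s\le C_2\langle q(0)\rangle .
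\end{equation}

\paragraph{Step 4: draining.}
Let $C_3=C_2\sum_nv(n)e^{-\zeta n}$. As $o$ is arbitrary, \eqref{e3} gives $\|q(t)\|\le C_3\|q(0)\|$.

Suppose that $\|q(0)\|\le1$. Then $q\le C_3\one_{q>0}$, so \eqref{e3} gives $\int_0^t\langle q(s)\rangle\,\dd s\le C_3^2$. Hence $\langle q(s)\rangle\le C_3^2/t$ for some $s\le t$. Applying \eqref{e3} from time $s$, we get $q_o(t)\le C_2C_3^2/t$. Thus $\|q(T_0)\|\le1/2$ for $T_0=2C_2C_3^2$.

By scaling and time shift, $\|q\|\le2^{-n}$ at time $2T_0(1-2^{-n})$, and $\|q\|\le C_32^{-n}$ afterwards. So $q$ vanishes from time $2T_0$ on. The family is fluid stable, and Theorem \ref{main} gives uniform stability.

\paragraph{Step 5: invariant probability.}
For integer times, the state of a station consists of the ordered list of its jobs, their classes and full service times there, the elapsed service of the first job, and the residual interarrival times. It takes countably many values. One transition at a station depends only on its neighbourhood, so the chain is Feller for the product of the discrete topologies.

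Start the chain empty, and take $\delta\le1/(2M^2)$. Let $W_j(t)$ be the sum of the full service times of the jobs present at $j$ at time $t$. These jobs are served consecutively, during an interval of length $W_j(t)$ that contains $t$. Over this interval, the service noises of the classes of $j$ have total increment $X_j(t)-\mu_jW_j(t)$. Hence $\mu_jW_j-X_j\le M(\sigma_j+\delta W_j)$, which gives
\[
W_j\le2M(X_j+M\sigma_j).
\]
So the occupation measures of $W_j$ are tight. Those of the residual interarrival times are tight by renewal theory. Only finitely many states of a station are compatible with given bounds on these quantities. The proof of Corollary \ref{stat} now applies. \hfill$\square$

\section*{Appendix A: On the burstiness of the noise}

We prove Proposition \ref{burst}. It is enough to treat a single coordinate $N$, with burstiness $\sigma$. The admissible functions include $e^{-r}$ and $\E[S\one_{S>r}]$. They are stable under sums and under $f\mapsto Cf(\cdot/C)$. In particular, if two variables have tails bounded by admissible functions, so does their sum.

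\paragraph{Step 1: noise of type (a).}
Let $\theta=\delta/(8M^3)$. We have $e^x-1-x\le x^2$ for $|x|\le1$. Hence the processes $\exp(\pm\theta(N(u)-N(s))-\theta^2M^3(u-s))$, for $u\ge s$, are supermartingales, and
\[
\P\Big(\sup_{u\ge s}\big[|N(u)-N(s)|-\tfrac\delta8(u-s)\big]>x\Big)\le2e^{-\theta x}.
\]
If $\sigma(t)>r$, round the half-width of a suitable window up to an integer $n\ge1$. The event above then occurs with $s=(t-n)^+$ and $x=(r-1)/2+\delta n/4$. Summing over $n$ proves the exponential bound.

\paragraph{Step 2: random walks.}
Fix $a>0$ and $A\ge1$. Consider the random walks whose increment $U$ satisfies $\E U\le-a$, with $U^+$ and $U^-$ stochastically dominated by $AS$. We show that one admissible function bounds the tails of all their maxima.

Choose $K$ with $\E(AS-K)^+\le a/4$, and write
\[
U\le\big[((U\wedge K)\vee(-K))+\tfrac a2\big]+\big[(U-K)^+-\tfrac a2\big].
\]
The first bracket is bounded and has mean at most $-a/4$. By Hoeffding's inequality, the maximum of the corresponding walk has a uniform exponential tail. The second bracket is stochastically dominated by $\bar U=(AS-K)^+-a/2$, and $\E\bar U\le-a/4$. Let $Z$ be the maximum of the walk with increment $\bar U$.

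For a walk with negative drift, $\E(\bar U^+)^{p+1}<\infty$ implies $\E Z^p<\infty$ (\cite{KW}; \cite[Theorem X.2.1]{Asm}). If $S$ has an exponential moment, then $\E e^{\theta\bar U}\le1$ for some $\theta>0$, and so $\P(Z>r)\le e^{-\theta r}$.

It remains to check the first property. Let $F(x)=\int_0^x(1\wedge\frac{y^+}r)\,\dd y$, and take $\bar U$ independent of $Z$. By Lindley's equation, $F(Z+\bar U)$ and $F(Z)$ have the same law. Their difference is integrable, so it has mean zero. Since $|F'(x+y)-F'(x)|\le1\wedge\frac{|y|}r$, this gives
\[
0\le\E\bar U\cdot\E F'(Z)+\E\Big[|\bar U|\Big(1\wedge\frac{|\bar U|}r\Big)\Big].
\]
Thus $\P(Z>r)\le\E F'(Z)\le C\,\E[S(1\wedge\frac Sr)]$.

\paragraph{Step 3: noise of type (b), without the clock.}
Let $W(u)=\xi(u)-\mu u$ and $\delta'=\delta/4$. Note that $\mu\le M\,\E S$. Define
\[
Z^*=\sup_{u\ge0}\big[|W(u)|-\delta'u\big],\qquad
Z^\pm(u)=\sup_{0\le s\le u}\big[\pm(W(u)-W(s))-\delta'(u-s)\big].
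\]
Step 2 applies to the walks with increments $y_1-(\mu+\delta')\tau_1$ and $(\mu-\delta')\tau_1-y_1$, whose means are at most $-\delta'/M$. The second walk is needed only if $\mu>\delta'$, since otherwise $-W(u)-\delta'u$ is nonincreasing. By looking at the renewal epochs, we see that $Z^*$ is at most $\mu\tau_1$ plus the maxima of two such walks. So its tail has an admissible bound.

Now take the stationary version of $\xi$ on $\R$, and define $\tilde Z^\pm(u)$ for it with the supremum over all $s\le u$. The law of $\tilde Z^\pm(u)$ does not depend on $u$. The time $\tau_*$ since the last epoch satisfies $\P(\tau_*>r)\le M\,\E[S\one_{S>r}]$. Reading backwards from $u$, we bound $\tilde Z^+(u)$ by one jump plus the maximum of a walk of the first kind. We bound $\tilde Z^-(u)$ by $\mu\tau_*$ plus the maximum of a walk of the second kind. Both tails therefore have admissible bounds.

The first positive epoch $\tau^*$ of the stationary process has the law of $\tau_*$. The process seen from $\tau^*$ is a copy of $\xi$, independent of $\tau^*$. For this copy, $Z^\pm(u)\le\tilde Z^\pm(\tau^*+u)$. Choose $H_0$ with $M\,\E[S\one_{S>H_0}]\le1/2$. For $H\ge H_0$, restricting to the event $\{\tau^*\le H_0\}$ gives
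\begin{equation}\label{occ}
\E\Leb\{u\le6H:Z^\pm(u)>r\}\le14H\,\P(\tilde Z^\pm(0)>r).
\end{equation}

\paragraph{Step 4: the clock.}
We prove that $N=W\circ\Upsilon$ satisfies, path by path and for every clock,
\begin{equation}\label{clock}
\Leb\{t\le H:\sigma(t)>r\}\le H\one_{Z^*>r/2}+\frac{20(\mu+1)}\delta\sum_\pm\Leb\{u\le6H:Z^\pm(u)>r\}.
\end{equation}
Together with \eqref{occ}, this completes the proof.

Assume that $Z^*\le r/2$. Then $\osc(W;[0,2h])\le r+\delta h$ for all $h$. So if $t\le H$ and $\sigma(t)>r$, there is $h\in(0,H)$ with $\osc(N;[t-h,t+h])>r+\delta h$. By Vitali's covering lemma, we can select disjoint windows of this kind, with half-widths $h_n$, such that the left side of \eqref{clock} is at most $10\sum_nh_n$.

Applying $\Upsilon$ gives disjoint intervals $(u_n,u_n']\subset[0,2H]$ such that
\[
u_n'-u_n\le2h_n,\qquad |W(u_n')-W(u_n)|>r+\delta h_n .
\]
Over such an interval, one of $Z^\pm$ increases by more than $r+\delta h_n/2$. Then $(Z^\pm-r)^+$ increases by at least $\delta h_n/2$. Hence
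\[
\frac\delta2\sum_nh_n\le I^++I^-,
\]
where $I^\pm$ is the positive variation of $(Z^\pm-r)^+$ on $[0,2H]$.

The function $Z^-$ has no upward jumps and has slope at most $\mu$. So $I^-\le\mu\Leb\{u\le2H:Z^-(u)>r\}$.

The function $Z^+$ has no downward jumps and has slope at least $-(\mu+\delta')$. The quantity $I^+$ is the negative variation of $(Z^+-r)^+$ on $[0,2H]$, plus its final value $e=(Z^+(2H)-r)^+$. Here $e\le\delta H$. After time $2H$, the function $Z^+$ stays above $r$ for a time at least $e/(\mu+\delta')$, and $e/(\mu+\delta')\le4H$. Therefore $I^+\le(\mu+\delta')\Leb\{u\le6H:Z^+(u)>r\}$. This proves \eqref{clock}. \hfill$\square$

\section*{Appendix B: Necessity of the logarithmic moment}

We prove Proposition \ref{sharp}. The drift in \eqref{cex} is bounded and Lipschitz for the supremum norm, so Picard iteration for $X-\xi$ constructs the process. It is nonnegative, because the drift of $X_i$ equals $1$ when $X_i=0$.

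Take $N_i(t)=\xi_i(t)-t$. Every fluid limit satisfies $q_i'=-1$ on $\{2q_i>\max_{j\sim i}q_j\}$. Lemma \ref{maxp}, with $z_i=q_i$ and $\beta=1/2$, gives fluid stability. If $\E[S\log^dS]<\infty$, we apply Theorem \ref{main}. The majorant is the sum of $S$ and an exponential variable, and it satisfies the same moment condition.

Suppose now that $\E[S\log^dS]=\infty$. If $X_j\ge y$ on $[s,s']$ and $i\sim j$, then $X_i$ has drift $1$ on this interval whenever $X_i\le y/2$. All jumps are upward, so $X_i\ge y/2$ on $[s+y/2,s']$.

A jump of size $x$ at site $j$ and time $s$ keeps $X_j\ge x/8$ on $[s,s+x/4]$, since the drift is at least $-2$. Following a shortest path from $j$ to the origin, we get
\[
X_0\ge2^{-\dist(0,j)}\,x/8\qquad\text{on }[s+x/8,\ s+x/4].
\]
Thus $X_0(t)>r$ as soon as some site $j$ has a jump of size $x\in(8r2^{\dist(0,j)},4t]$ at a time in $[t-x/4,t-x/8]$. The number of such jumps is a Poisson variable with mean
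\[
\frac1{8\,\E S}\,\E\Big[S\,\one_{S\le4t}\ \#\big\{j\in\Z^d:\ 8r2^{\dist(0,j)}<S\big\}\Big].
\]
For fixed $r$ and large $S$, the cardinality is of order $\log^dS$. The mean therefore tends to infinity with $t$, and $\P(X_0(t)\le r)\to0$. \hfill$\square$

\end{document}
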